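\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\bS{\mathbb S}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\sO{\mathsf O}
\def\scri{\Im^+}
\def\bx{\boldsymbol x}
\def\bn{\boldsymbol n}
\def\bp{\boldsymbol p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The modular Hamiltonian of a double cone\\ at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract}. We consider the free massless scalar field on Minkowski spacetime of even dimension $d\geq4$, as well as the Maxwell field in $d=4$, in the equilibrium state at inverse temperature $\beta$. We determine the modular group of a double cone of radius $R$ at rest with respect to the heat bath. At null infinity, each partial wave of the double cone becomes a subspace of finite codimension in the one-particle space of a thermal $U(1)$-current on an interval. This allows us to diagonalize the modular Hamiltonian by an explicit unitary operator and to compute the relative entropy of coherent states. We prove that the modular group is not geometric: in every partial wave except the four-dimensional $s$-wave, it couples points at distance $4\pi R/\beta$ in the modular coordinate of the interval. Finally, we obtain exact formulae, valid for all values of $R/\beta$, for the vacuum-subtracted entanglement entropy of a ball and for the relative entropy between the thermal state and the vacuum.}

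\tableofcontents

\section{Introduction}

In algebraic quantum field theory, a spacetime region and a faithful state of its von Neumann algebra determine a one-parameter group of automorphisms, the modular group. Its generator, the modular Hamiltonian, replaces the logarithm of the reduced density matrix, which does not exist for local algebras. It governs relative entropies and enters the precise formulation of entropy bounds \cite{Ca08,CLR20}. Explicit expressions for it are therefore valuable, but they are rare.

Most of the available ones concern the vacuum. The modular group acts geometrically for wedges \cite{BW75} and, for free massless fields, for double cones \cite{HL82}. In the latter case the generator and the entropy of a wave were computed in \cite{LM23}. Deformed light cones are treated in \cite{DMMR25}. Among the results on non-local modular Hamiltonians we mention those for several intervals \cite{CH09,ACHP18} and the recent ones for the Maxwell field in $d\neq4$ \cite{CS26} and for the massive scalar field in two dimensions \cite{AF26}.

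The problem of describing modular groups in thermal states was taken up by Borchers and Yngvason \cite{BY99}. They obtained general relations for regions which are invariant under half-sided time translations, and explicit flows for two-dimensional models which factorize in light-cone coordinates. For two-dimensional conformal theories on the line the answer is also known for an interval \cite{WKPV13,CT16}, and for chiral fermions it is known on the torus \cite{BP19,FR19}. These results rest on methods specific to two dimensions. For $d>2$ no conformal map relates a thermal state on Minkowski spacetime to the vacuum, and the results for balls are perturbative in the temperature or holographic, see, {\it e.g.}, \cite{BCHM13,He14}. To our knowledge, neither the modular Hamiltonian nor the entanglement entropy of a bounded region at positive temperature has been computed exactly in $d>2$, even for a free field.

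In this paper we solve both problems for double cones at rest with respect to the heat bath, for the massless scalar field in every even dimension $d\geq4$ and for the Maxwell field in $d=4$. We work at future null infinity $\scri$, where a massless field becomes a direct integral of $U(1)$-currents over the celestial sphere. Dappiaggi, Morinelli, Morsella and Ranallo \cite{DMMR25} used this description to identify forward light cones with half strips of $\scri$ in the vacuum. For a double cone the corresponding identification fails, since its image is a proper subspace of the space of a strip. However, in each partial wave the defect is finite dimensional: one obtains the space of a derivative of the current on an interval, as in the vacuum decomposition of \cite{BDL07}. These are the spaces whose thermal modular groups were found in \cite[Sect.~4]{BY99} for half-lines, where they do not depend on the order of the derivative. On a bounded interval we treat them as finite rank modifications of the current itself.

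The outcome is an explicit diagonalization of the modular Hamiltonian (Theorem \ref{thm:diag}) and a formula for its quadratic form, the entropy of a wave (Theorem \ref{thm:wave}). The latter is the two-dimensional local term minus a positive correction, which we prove to be non-local (Theorem \ref{thm:nonlocal}). We also find the thermal entanglement entropy of the ball as a convergent series over partial waves, each term being given by a finite determinant (Theorem \ref{thm:ee}).

The paper is organized as follows. Section 2 collects the facts we need on quasi-free states, on their relative entropy and on the thermal $U(1)$-current. In Section 3 we describe the one-particle space of a double cone in terms of data on $\scri$. Section 4 contains the main results, and in Section 5 we indicate what remains open. Two technical proofs are deferred to the appendices.

\section{Preliminaries}

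Sesquilinear forms are antilinear in the first argument. For functions of one variable we write $\hat f(E)=\int_\RR f(u)e^{iEu}du$.

\subsection{Quasi-free states and modular Hamiltonians}\label{sec:qf}

Let $(X,\sigma)$ be a real symplectic space, with Weyl relations $W(f)W(g)=e^{-i\sigma(f,g)/2}W(f+g)$. Let $\mu$ be a scalar product on $X$ such that $w=\mu+\frac i2\sigma$ is a positive form on the complexification $X_\CC$. It defines the quasi-free state $\omega(W(f))=e^{-\mu(f,f)/2}$ with two-point function $w$. We denote by $(\cK,\langle\cdot,\cdot\rangle)$ the completion of $(X_\CC,\mu)$, which we assume separable. Then
\[
w(f,g)=\langle f,(1+C)g\rangle
\]
for a self-adjoint contraction $C$. In the GNS representation, $W$ extends by strong continuity to the real vectors of $\cK$.

Suppose that $\ker(1\pm C)=\{0\}$. The operator $(1+C)^{1/2}$ identifies the one-particle space, namely the completion of $(X_\CC,w)$, with $\cK$. The closure of $X$ is then a standard subspace with modular operator $(1-C)(1+C)^{-1}$, see \cite{AY82,FG94}. Hence the modular automorphisms of $\omega$ are
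\begin{equation}\label{eq:K}
\alpha_t(W(f))=W(e^{-itK}f),\qquad K:=2\artanh C.
\end{equation}
We call $K$ the {\em modular Hamiltonian}. If $X$ is replaced by a subspace, $C$ is replaced by its compression to the corresponding closed subspace of $\cK$.

\subsection{Relative entropy}

For $|\tau|<1$ the form
\[
q_\tau(f,g):=\langle f,(1+\tau C)g\rangle
\]
is an equivalent scalar product on $\cK$. We denote by $\|\cdot\|_\tau$ the dual norm on linear functionals. Let $\lambda$ be a continuous real linear functional on $X$, let $\delta$ be a positive symmetric form on $X$ with finite trace on $\cK$, and set
\[
\omega'(W(f)):=e^{i\lambda(f)-\delta(f,f)/2}\,\omega(W(f)).
\]
Let $T_\tau\geq0$ be the trace class operator defined by $\delta(f,g)=q_\tau(f,T_\tau g)$.

The following lemma is a convenient rewriting of the standard entropy formulae for Gaussian states \cite{HSH99}, and it is proved in Appendix \ref{app:entropy}. For other expressions of the relative entropy of quasi-free states see \cite{BCD22,Pi26}.

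\begin{lemma}\label{lem:entropy}
Assume $\ker(1\pm C)=\{0\}$. Then Araki's relative entropy is
\begin{equation}\label{eq:rel}
S(\omega'\|\omega)=\frac14\int_{-1}^1\Big(\|\lambda\|_\tau^2+\tr T_\tau-\log\det(1+T_\tau)\Big)d\tau.
\end{equation}
Moreover, let $X_1\subset X_2\subset\dots$ be finite dimensional symplectic subspaces of $X$ with dense union. Then the von Neumann entropies of the restricted states satisfy
\begin{equation}\label{eq:DS}
\Delta S:=\lim_{n\to\infty}\big[S(\omega'|_{X_n})-S(\omega|_{X_n})\big]=\frac14\int_{-1}^1\log\det(1+T_\tau)\,d\tau.
\end{equation}
\end{lemma}

In particular $\Delta S$ does not depend on the sequence $(X_n)$. When $\omega$ is the vacuum, it is the {\em vacuum-subtracted entanglement entropy}. For $\lambda=0$, Equation \eqref{eq:rel} is the familiar relation $S(\omega'\|\omega)=\Delta E-\Delta S$ of \cite{Ca08}, where
\begin{equation}\label{eq:DE}
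\Delta E:=\frac14\int_{-1}^1\tr T_\tau\,d\tau\geq\Delta S\geq0
\end{equation}
is the change of the modular energy.

\subsection{The thermal $U(1)$-current}\label{sec:U1}

For $\beta\in(0,\infty]$, the two-point function of the $U(1)$-current at inverse temperature $\beta$ is
\begin{equation}\label{eq:wchiral}
w_\beta(f,g)=\frac1{2\pi}\int_\RR\frac{E}{1-e^{-\beta E}}\,\overline{\hat f(E)}\hat g(E)\,dE,\qquad f,g\in C_0^\infty(\RR).
\end{equation}
Here and below, $\beta=\infty$ denotes the vacuum and all formulae are then understood as limits. The corresponding forms are
\begin{equation}\label{eq:mu}
\sigma(f,g)=\int\bar fg'\,du,\qquad
\mu_\beta(f,g)=-\frac1{2\pi}\iint\overline{f'(u)}g'(v)\log\Big|\frac\beta\pi\sinh\frac{\pi(u-v)}\beta\Big|\,du\,dv.
\end{equation}

We fix $I=(-R,R)$ and set $\theta:=2\pi R/\beta$. The {\em modular coordinate} of $I$ and its inverse are
\begin{equation}\label{eq:s}
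s(u)=\log\frac{\sinh(\pi(R+u)/\beta)}{\sinh(\pi(R-u)/\beta)},\qquad
u(s)=\frac\beta{2\pi}\log\frac{\cosh((s+\theta)/2)}{\cosh((s-\theta)/2)}.
\end{equation}
We shall often use
\begin{equation}\label{eq:b}
b:=\frac{du}{ds}=\frac\beta{2\pi}\,\frac{\cosh\theta-\cosh(2\pi u/\beta)}{\sinh\theta}
=\frac\beta{2\pi}\,\frac{\sinh\theta}{\cosh s+\cosh\theta}\leq\frac R2.
\end{equation}
Write $\tilde f(s):=f(u(s))$, and let $\cF f$ be the Fourier transform of $\tilde f$.

Since $e^{s(u)}$ is a M\"obius function of $e^{2\pi u/\beta}$, the logarithm in Equation \eqref{eq:mu} differs from $\log|\sinh\frac12(s(u)-s(v))|$ by a function of $u$ plus a function of $v$. These do not contribute to the integral, and $\sigma$ is invariant under reparametrizations. Therefore $w_\beta(f,g)=w_{2\pi}(\tilde f,\tilde g)$ on $C_0^\infty(I)$. It follows that $\cF$ identifies the completion $\cK_0$ of $(C_0^\infty(I),\mu_\beta)$ with
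\begin{equation}\label{eq:K0}
L^2(\RR,\varrho),\qquad d\varrho(k)=\frac{k\coth\pi k}{4\pi}\,dk,
\end{equation}
and that in this picture $C=\tanh\pi k$ and $K=2\pi k$. This is the known geometric flow \cite{BY99,WKPV13,CT16}.

For $m\in L^2(I,b\,du)$ we set
\[
\check m(k):=\int_Im(u)e^{iks(u)}du,\qquad\text{so that}\qquad\int_I\bar mf\,du=\frac1{2\pi}\int_\RR\overline{\check m}\,\cF f\,dk.
\]
We identify $m$ with the functional $f\mapsto\int_I\bar mf\,du$. By Equation \eqref{eq:K0}, its dual norm $\|m\|_\tau$ comes from the scalar product
\begin{equation}\label{eq:dual}
(m_1,m_2)_\tau=\frac1\pi\int_\RR\frac{\overline{\check m_1(k)}\,\check m_2(k)}{k(\coth\pi k+\tau)}\,dk.
\end{equation}
Since $\int_{-1}^1(\coth\pi k+\tau)^{-1}d\tau=2\pi k$, Plancherel's theorem yields
\begin{equation}\label{eq:local}
\frac14\int_{-1}^1(m_1,m_2)_\tau\,d\tau=\pi\int_Ib\,\overline{m_1}m_2\,du.
\end{equation}

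The transforms of the monomials play a central role:
\begin{equation}\label{eq:p}
p_j(k):=\int_Iu^je^{iks(u)}du,\qquad j=0,1,2,\dots
\end{equation}
The function $u(s)^ju'(s)$ and all its derivatives are $O(e^{-|s|})$. Hence $p_j$ is holomorphic for $|\operatorname{Im}k|<1$ and decreases rapidly, with its derivatives, in closed substrips. The substitution $e^{2\pi u/\beta}=e^{-\theta}(1+(e^{2\theta}-1)t)$ and Euler's integral give
\begin{equation}\label{eq:hyp}
\sum_{j=0}^\infty\frac{1}{j!}\Big(\frac{2\pi a}\beta\Big)^jp_j(k)=\frac{\beta k\sinh\theta}{\sinh\pi k}\,e^{(1-a+ik)\theta}\,{}_2F_1(1-a,1+ik;2;1-e^{2\theta}).
\end{equation}
In particular $p_0(k)=\beta\sin(k\theta)/\sinh\pi k$.

Finally, for an open interval $J\subset I$ and an integer $\nu\geq0$, we define
\[
\cD_\nu(J):=\{g^{(\nu)}:g\in C_0^\infty(J)\}=\Big\{f\in C_0^\infty(J):\int u^jf\,du=0\text{ for }0\leq j<\nu\Big\}.
\]
The closure $\cK_\nu$ of $\cD_\nu(I)$ is the subspace of $\cK_0$ annihilated by the polynomials of degree less than $\nu$. It has codimension $\nu$. We denote by $C_\nu$ the compression of $C$ to $\cK_\nu$. Since $\ker(1\pm C)=\{0\}$ and $\|C\|\leq 1$, also $\ker(1\pm C_\nu)=\{0\}$, and we set $K_\nu:=2\artanh C_\nu$.

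\section{Thermal fields on $M$ and on $\scri$}

\subsection{The scalar and the Maxwell field}

Let $M$ be Minkowski spacetime of dimension $d=2r+4$, with $r\geq0$ an integer. Let $\omega_\beta$ be the quasi-free KMS state without condensate of the massless scalar field. With $\hat F(E,\bp)=\int e^{i(Et-\bp\cdot\bx)}F\,dt\,d\bx$, its two-point function is
\begin{equation}\label{eq:wbulk}
w_\beta(F_1,F_2)=\frac1{2(2\pi)^{d-1}}\int_{\bS^{d-2}}d\bn\int_\RR\frac{E^{d-3}}{1-e^{-\beta E}}\,\overline{\hat F_1(E,E\bn)}\hat F_2(E,E\bn)\,dE.
\end{equation}
For $F\in C_0^\infty(M)$ we set
\begin{equation}\label{eq:Ups}
\Upsilon F(u,\bn):=c_d\,\partial_u^r\int F(u+\bn\cdot\bx,\bx)\,d\bx,\qquad c_d^{-2}=2(2\pi)^{d-2}.
\end{equation}
Up to a constant, this is the radiation field on $\scri\simeq\RR\times\bS^{d-2}$ of the wave generated by $F$; see \cite{DMMR25} for $d=4$. Its Fourier transform in $u$ is $c_d(-iE)^r\hat F(E,E\bn)$. Therefore
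\begin{equation}\label{eq:iso}
w_\beta(F_1,F_2)=\int_{\bS^{d-2}}w_\beta\big(\Upsilon F_1(\cdot,\bn),\Upsilon F_2(\cdot,\bn)\big)\,d\bn.
\end{equation}

For the Maxwell field in $d=4$, a test function is a pair $F=(\boldsymbol f,\boldsymbol h)$ of vector fields, smeared with the electric and the magnetic field. The two-point function is given by Equation \eqref{eq:wbulk} with $\hat F$ replaced by the part of the Fourier transform of $\partial_t\boldsymbol f+\operatorname{curl}\boldsymbol h$ orthogonal to $\bn$. Thus Equation \eqref{eq:iso} holds for the tangent vector field
\begin{equation}\label{eq:UpsM}
\Upsilon F:=\partial_u\big(\Pi_{\bn}\Upsilon\boldsymbol f-\bn\times\Upsilon\boldsymbol h\big),
\end{equation}
where $\Pi_{\bn}$ is the projection onto $\bn^\perp$.

In both cases we take the quotient of the test functions by the kernel of $\Upsilon$. We denote by $\cA_\beta(\sO)$ the von Neumann algebra of a bounded region $\sO$ in the GNS representation of $\omega_\beta$. The GNS vector is separating for it, by the KMS condition or, if $\beta=\infty$, by the Reeh--Schlieder property. Hence $\cA_\beta(\sO)$ can also be computed in the GNS representation of the restricted state, to which Section \ref{sec:qf} applies.

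\subsection{One-particle space of a double cone}

To an open interval $J\subset I$ we associate the double cone
\[
\sO_J:=\{(t,\bx):t\pm|\bx|\in J\}.
\]
Thus $\sO:=\sO_I$ is the causal completion of the ball of radius $R$.

We fix a real orthonormal basis $\{Y\}$ on the sphere, together with integers $\nu(Y)$, as follows.
\begin{itemize}
\item For the scalar field we take the spherical harmonics. If $Y$ has degree $\ell$, we set $\nu(Y)=\ell+r$.
\item For the Maxwell field we take the normalized tangent fields $\nabla_{\bS}Z$ and $\bn\times\nabla_{\bS}Z$, where $Z$ is a spherical harmonic of degree $\ell\geq1$, and we set $\nu(Y)=\ell$.
\end{itemize}
The number $N_\nu$ of basis elements with $\nu(Y)=\nu$ grows polynomially. In $d=4$ it is $2\nu+1$ for the scalar field. For the Maxwell field it is $2(2\nu+1)$ if $\nu\geq1$, while $N_0=0$. We write $\psi_Y(u)$ for the $Y$-component of a function $\psi$ on $\scri$.

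In the vacuum, the next statement is essentially contained in \cite{BDL07,CH16}. Its proof uses test functions concentrated on the time axis, as in \cite[Lemma 8.2]{BDL07} and \cite{DMMR25}.

\begin{proposition}\label{prop:red}
For every $\beta\in(0,\infty]$, the map $F\mapsto((\Upsilon F)_Y)_Y$ preserves two-point functions. It sends the test functions supported in $\sO_J$ onto a dense subspace of $\bigoplus_Y\overline{\cD_{\nu(Y)}(J)}$, the closures being taken in $\cK_0$.
\end{proposition}

\begin{proof}
The first claim is Equation \eqref{eq:iso}. Let $F$ be a scalar test function supported in $\sO_J$. Then $\Upsilon F$ has compact support in $J\times\bS^{d-2}$. The moment $\int u^j\Upsilon F\,du$ vanishes for $j<r$, and otherwise it is a multiple of $\int(t-\bn\cdot\bx)^{j-r}F\,dt\,d\bx$. This is a polynomial in $\bn$ of degree at most $j-r$, so it is orthogonal to the harmonics of degree $\ell>j-r$. Hence $(\Upsilon F)_Y\in\cD_{\nu(Y)}(J)$.

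Conversely, extend $Y$ to a homogeneous harmonic polynomial, take $g\in C_0^\infty(J)$, and let $\rho_\epsilon(\bx)=\epsilon^{1-d}\rho(\bx/\epsilon)$ be a radial mollifier. For small $\epsilon$ the function $F_\epsilon=g(t)Y(\nabla)\rho_\epsilon(\bx)$ is supported in $\sO_J$. The Fourier transform of $\Upsilon F_\epsilon$ is
\[
c_d(-iE)^r(iE)^\ell\,\hat g(E)\,\hat\rho(\epsilon E\bn)\,Y(\bn).
\]
By dominated convergence, $\Upsilon F_\epsilon\to(-1)^\ell c_d\,g^{(\ell+r)}Y$ in norm. This proves density.

For the Maxwell field, the Cartesian components of a basis field of degree $\ell$ are combinations of harmonics of degree at least $\ell-1$. By the scalar case, the corresponding component of the bracket in Equation \eqref{eq:UpsM} lies in $\cD_{\ell-1}(J)$, and its derivative lies in $\cD_\ell(J)$. For density, extend $Z$ to a homogeneous harmonic polynomial and take $\boldsymbol f=g(t)(\nabla Z)(\nabla)\rho_\epsilon$, $\boldsymbol h=0$. In the limit one obtains a non-zero multiple of $g^{(\ell)}\nabla_{\bS}Z$. Exchanging $\boldsymbol f$ and $\boldsymbol h$, one obtains $g^{(\ell)}\bn\times\nabla_{\bS}Z$.
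\end{proof}

Consequently the space $\cK$ of the double cone $\sO$ and its modular Hamiltonian are
\begin{equation}\label{eq:sum}
\cK=\bigoplus_Y\cK_{\nu(Y)},\qquad K=\bigoplus_YK_{\nu(Y)}.
\end{equation}

\section{Modular Hamiltonian and entropy for double cones}

\subsection{Diagonalization of the modular Hamiltonian}

In this subsection $\beta<\infty$ and $\nu\geq1$, and we identify $\cK_0$ with $L^2(\RR,\varrho)$. The vectors
\[
v_j(k):=\frac{2\tanh\pi k}{k}\,p_j(k)
\]
satisfy $\langle v_j,f\rangle=\int u^jf\,du$. We define $V:\CC^\nu\to\cK_0$ by $Vc=\sum_{j<\nu}c_jv_j$. Then $V$ is injective and $\cK_\nu=\ker V^*$. Following the theory of finite rank perturbations \cite{Ku63}, we consider for $\operatorname{Im}z>0$ the $\nu\times\nu$ matrix $\Gamma(z):=V^*(C-z)^{-1}V$, that is
\begin{equation}\label{eq:Gamma}
\Gamma_{ij}(z)=\frac1\pi\int_\RR\frac{\tanh\pi k}{k}\,\frac{\overline{p_i(k)}\,p_j(k)}{\tanh\pi k-z}\,dk,\qquad 0\leq i,j<\nu.
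\end{equation}
Its imaginary part is positive definite, so it is invertible. Since the $p_j$ are Schwartz functions, $\Gamma$ extends continuously to the interval $(-1,1)$. We start by showing that invertibility persists there. The proof is a virial argument, in which the dependence of the state on the temperature provides the sign.

\begin{lemma}\label{lem:inv}
For every $x\in(-1,1)$, the matrix $\Gamma(x+i0)$ is invertible.
\end{lemma}

\begin{proof}
Write $x=\tanh\pi\kappa$ and suppose that $\Gamma(x+i0)c=0$ with $c\neq0$. Set $p=\sum_jc_jp_j\neq0$. The imaginary part of $c^*\Gamma(x+i0)c$ is a positive multiple of $|p(\kappa)|^2$, so $p(\kappa)=0$. Define $f\neq0$ by
\[
\cF f(k)=\frac{(Vc)(k)}{\tanh\pi k-x}=2\cosh\pi\kappa\,\frac{\sinh\pi k}{k}\,\frac{p(k)}{\sinh\pi(k-\kappa)}.
\]
This function is holomorphic for $|\operatorname{Im}k|<1$ and decreases rapidly in closed substrips. Hence $\tilde f$ and $\tilde f'$ are $O(e^{-3|s|/4})$. By Equation \eqref{eq:b},
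\[
\int_I|f'|^2du=\int_\RR|\tilde f'|^2\,b^{-1}ds<\infty,
\]
so that $f\in H_0^1(I)$. The space $H^1_0(I)$ is continuously embedded in $\cK_0$, and Equation \eqref{eq:wchiral} remains valid on it.

Now $V^*f=\Gamma(x+i0)c=0$, so $f\in\cK_\nu$, while $(C-x)f=Vc$ is orthogonal to $\cK_\nu$. Thus, for every $g\in H_0^1(I)\cap\cK_\nu$,
\begin{equation}\label{eq:weak}
\int_\RR h(E)\,\overline{\hat g(E)}\hat f(E)\,dE=0,\qquad h(E):=E\Big(1-x\coth\frac{\beta E}2\Big).
\end{equation}
We extend $f$ by zero and choose $g(u)=f(\rho u)$ with $\rho\geq1$, which is admissible. Then
\[
\int h(E)\,\overline{\hat f(E/\rho)}\hat f(E)\,dE=0\qquad\text{for all }\rho\geq1.
\]
Since $f$ and $uf$ belong to $H^1(\RR)$, both $h\hat f$ and $E\partial_E\hat f$ are square integrable, and we may differentiate at $\rho=1$. The real part of the derivative gives $\int Eh\,\partial_E|\hat f|^2dE=0$, that is $\int(h+Eh')|\hat f|^2dE=0$. Subtracting twice the identity at $\rho=1$, we find
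\[
0=\int(Eh'-h)|\hat f|^2dE=x\int\frac{\beta E^2}{2\sinh^2(\beta E/2)}\,|\hat f|^2dE.
\]
Therefore $x=0$.

For $x=0$, Equation \eqref{eq:weak} says that $\int\bar gf'du=0$ for all $g\in\cD_\nu(I)$. Hence $f$ is a polynomial of degree at most $\nu$ on $I$. As $f\in\cK_\nu$, it is a multiple of the Legendre polynomial $P_\nu(u/R)$. Since $f(R)=0$ and $P_\nu(1)=1$, we get $f=0$, a contradiction.
\end{proof}

For $f\in\cD_\nu(I)$, $\kappa\in\RR$ and $x=\tanh\pi\kappa$ we can now define
\begin{equation}\label{eq:U}
(\cU_\nu f)(\kappa):=\cF f(\kappa)-\frac{\tanh\pi\kappa}{\pi\kappa}\sum_{i,j<\nu}p_i(\kappa)\big(\Gamma(x+i0)^{-1}\big)_{ij}\int_\RR\frac{\overline{p_j(k)}\,\cF f(k)}{\tanh\pi k-x-i0}\,dk.
\end{equation}
We also set $\cU_0:=\cF$.

\begin{theorem}\label{thm:diag}
Let $0<\beta<\infty$. For each $\nu\geq0$, the map $\cU_\nu$ extends to a unitary operator from $\cK_\nu$ onto $L^2(\RR,\varrho)$. The modular Hamiltonian of $\cA_\beta(\sO)$ with respect to $\omega_\beta$ is
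\[
K=\bigoplus_Y\,\cU_{\nu(Y)}^{-1}\,(2\pi\kappa)\,\cU_{\nu(Y)},
\]
where $2\pi\kappa$ acts by multiplication. In particular, in each partial wave the spectrum is $\RR$, simple and purely absolutely continuous.
\end{theorem}

\begin{proof}
By Equations \eqref{eq:K0} and \eqref{eq:sum}, it suffices to treat $K_\nu$ for $\nu\geq1$. Let $f\in\cD_\nu(I)$ and $z=x+i\epsilon$, and put
\[
g_z:=f-V\Gamma(z)^{-1}V^*(C-z)^{-1}f.
\]
Then $V^*(C-z)^{-1}g_z=0$, and the projection of $g_z$ onto $\cK_\nu$ is $f$. Hence $(C_\nu-z)^{-1}f=(C-z)^{-1}g_z$, and
\[
\frac1\pi\operatorname{Im}\langle f,(C_\nu-z)^{-1}f\rangle=\int_\RR\frac{\epsilon/\pi}{(\tanh\pi k-x)^2+\epsilon^2}\,|g_z(k)|^2\,d\varrho(k).
\]
The function $g_z$ is a linear combination of the fixed Schwartz functions $\cF f,v_0,\dots,v_{\nu-1}$. By Lemma \ref{lem:inv}, its coefficients extend continuously to $z\in(-1,1)$, and $g_{x+i0}(\kappa)=(\cU_\nu f)(\kappa)$. As $\epsilon\to0^+$, the integral therefore converges to $|\cU_\nu f(\kappa)|^2\,d\varrho/dx$, locally uniformly in $x=\tanh\pi\kappa$. Since $\pm1$ are not eigenvalues of $C_\nu$, Stone's formula gives
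\[
\langle f,\varphi(K_\nu)f\rangle=\int_\RR\varphi(2\pi\kappa)\,|\cU_\nu f(\kappa)|^2\,d\varrho(\kappa)
\]
for all bounded Borel functions $\varphi$. Thus $\cU_\nu$ extends to an isometry with $\cU_\nu^*\varphi(2\pi\kappa)\cU_\nu=\varphi(K_\nu)$. Expanding $\|\varphi(2\pi\kappa)\cU_\nu f-\cU_\nu\varphi(K_\nu)f\|^2$, we see that it intertwines $K_\nu$ with $2\pi\kappa$. Its range is then $L^2(\Sigma,\varrho)$ for some Borel set $\Sigma$.

It remains to show that $\Sigma$ has full measure. Each $\cU_\nu f$ with $f\in\cD_\nu(I)$ is continuous, so it is enough to find, for every $\kappa$, one which does not vanish at $\kappa$. By Equation \eqref{eq:U}, there is a Schwartz function $a$, depending on $\kappa$, such that
\[
\cU_\nu f(\kappa)=\int\tilde f(s)\Psi(s)\,ds,\qquad\Psi(s)=e^{i\kappa s}-\int\frac{a(k)e^{iks}}{k-\kappa-i0}\,dk.
\]
The last integral equals $i\int_0^\infty e^{i\kappa y}\hat a(s-y)\,dy$, so $|\Psi(s)|\to1$ as $s\to-\infty$. If the functional vanished on $\cD_\nu(I)$, then $\Psi$ would be a linear combination of the functions $u(s)^ju'(s)$, $j<\nu$. This is impossible, since these tend to zero.
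\end{proof}

\subsection{Entropy of a wave}

We now separate the local part of the modular Hamiltonian from the remainder. Let $\beta\in(0,\infty]$ and consider the positive definite Gram matrix
\begin{equation}\label{eq:G}
G^\beta_\nu(\tau):=\big((u^i,u^j)_\tau\big)_{0\leq i,j<\nu}=\Big(\frac1\pi\int_\RR\frac{\overline{p_i(k)}\,p_j(k)}{k(\coth\pi k+\tau)}\,dk\Big)_{0\leq i,j<\nu}.
\end{equation}
On $L^2(I,b\,du)$ we define the form
\begin{equation}\label{eq:Snu}
\cS_\nu(m_1,m_2):=\pi\int_Ib\,\overline{m_1}m_2\,du-\frac14\int_{-1}^1\sum_{i,j<\nu}(m_1,u^i)_\tau\big(G^\beta_\nu(\tau)^{-1}\big)_{ij}(u^j,m_2)_\tau\,d\tau.
\end{equation}
A real function $m\in L^2(I\times\bS^{d-2},b\,du\,d\bn)$, which is a tangent field in the Maxwell case, defines the coherent state
\[
\omega_{\beta,m}(W(F)):=\exp\Big(i\int m\,\Upsilon F\,du\,d\bn\Big)\,\omega_\beta(W(F)).
\]
For instance, $\omega_\beta\circ\operatorname{Ad}W(F_0)$ corresponds to $m=\partial_u\Upsilon F_0$, for any test function $F_0$ on $M$.

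\begin{theorem}\label{thm:wave}
The relative entropy on $\cA_\beta(\sO)$ is
\begin{equation}\label{eq:wave}
S(\omega_{\beta,m}\|\omega_\beta)=\sum_Y\cS_{\nu(Y)}(m_Y,m_Y)\leq\pi\int_{\bS^{d-2}}\int_Ib\,|m|^2\,du\,d\bn.
\end{equation}
Moreover, $\cD_\nu(I)$ lies in the form domain of $K_\nu$, and
\begin{equation}\label{eq:form}
\langle f_1,C_\nu K_\nu f_2\rangle=\cS_\nu(f_1',f_2'),\qquad f_1,f_2\in\cD_\nu(I).
\end{equation}
\end{theorem}

\begin{proof}
The annihilator of $\cK_\nu$ consists of the polynomials $P$ of degree less than $\nu$. Hence, for $m\in L^2(I,b\,du)$, the dual norm of the restriction of $m$ to $\cK_\nu$ is $\min_P\|m-P\|_\tau$. By orthogonal projection and Equation \eqref{eq:local},
\begin{equation}\label{eq:min}
\frac14\int_{-1}^1\min_P\|m-P\|_\tau^2\,d\tau=\cS_\nu(m,m)\leq\pi\int_Ib\,|m|^2du.
\end{equation}
Equation \eqref{eq:wave} now follows from Proposition \ref{prop:red} and from Lemma \ref{lem:entropy} with $\delta=0$.

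For $f\in\cD_\nu(I)$, the functional $m=if'$ acts on $\cK_\nu$ as $\langle2C_\nu f,\cdot\,\rangle$. Its squared dual norm is therefore $4\langle f,C_\nu^2(1+\tau C_\nu)^{-1}f\rangle$. Since
\[
\int_{-1}^1\frac{x^2}{1+\tau x}\,d\tau=2x\artanh x,
\]
Equation \eqref{eq:min} gives $\langle f,C_\nu K_\nu f\rangle=\cS_\nu(f',f')<\infty$. We conclude by polarization.
\end{proof}

From now on it is convenient to use the variable $\eta\in\RR$ defined by $\tau=-\tanh\pi\eta$. Then
\begin{equation}\label{eq:eta}
|d\tau|=\frac{\pi\,d\eta}{\cosh^2\pi\eta},\qquad\frac1{\coth\pi k+\tau}=\frac{\sinh\pi k\,\cosh\pi\eta}{\cosh\pi(k-\eta)}.
\end{equation}
For $f\in C_0^\infty(I)$, the transform of $m=f'$ is $\check m=-ik\cF f$, so that
\begin{equation}\label{eq:pair}
(u^j,f')_\tau=\frac{\cosh\pi\eta}{i\pi}\int_\RR\frac{\sinh\pi k\;\overline{p_j(k)}\,\cF f(k)}{\cosh\pi(k-\eta)}\,dk.
\end{equation}
In the dipole sector $\nu=1$ the result takes a particularly simple form.

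\begin{corollary}\label{cor:dipole}
Let $\beta<\infty$ and $f\in C_0^\infty(I)$, and set
\[
\gamma(\eta):=\int_0^\theta\frac{\cosh x-\cos2\eta x}{\sinh x}\,dx,\qquad
f^\sharp(y):=\frac{\tilde f(y+\theta)-\tilde f(y-\theta)}{\cosh(y/2)}.
\]
Then $G_1^\beta(\tau)=\beta^2\gamma(\eta)/\pi$, and
\[
\cS_1(f',f')=\pi\int_\RR|\tilde f'(s)|^2ds-\frac1{16}\int_\RR\frac{|\widehat{f^\sharp}(\eta)|^2}{\gamma(\eta)}\,d\eta.
\]
\end{corollary}

\begin{proof}
Inserting $p_0$ in Equation \eqref{eq:G}, we obtain
\[
\frac{\pi}{\beta^2}\,G_1^\beta(\tau)=\int_\RR\frac{\sin^2k\theta}{k}\big(\coth\pi k-\tanh\pi(k-\eta)\big)dk.
\]
The right hand side vanishes at $\theta=0$. Its derivative in $\theta$ is the sum of
\begin{align*}
\int\sin(2k\theta)(\coth\pi k-\operatorname{sgn}k)\,dk&=\coth\theta-\frac1\theta,\\
\int\sin(2k\theta)(\operatorname{sgn}k-\tanh\pi(k-\eta))\,dk&=\frac1\theta-\frac{\cos2\eta\theta}{\sinh\theta}.
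\end{align*}
This proves the first claim. Next, use Equation \eqref{eq:pair} together with
\begin{equation}\label{eq:sech}
\int_\RR\frac{e^{iky}}{\cosh\pi(k-\eta)}\,dk=\frac{e^{i\eta y}}{\cosh(y/2)}.
\end{equation}
One finds $(1,f')_\tau=\frac\beta{2\pi}\cosh(\pi\eta)\,\widehat{f^\sharp}(\eta)$. Substituting in Equation \eqref{eq:Snu} gives the second claim.
\end{proof}

\subsection{Failure of geometric action}

Corollary \ref{cor:dipole} indicates that the modular Hamiltonian couples the points $s$ and $s+2\theta$. This happens for every $\nu\geq1$, as the following lemma shows. Its proof is in Appendix \ref{app:echo}.

\begin{lemma}\label{lem:echo}
Let $\beta<\infty$ and $\nu\geq1$, and let $a\in C_0^\infty(\RR)$ be real, with support of diameter less than $2\theta$. Define $f_1,f_2\in C_0^\infty(I)$ by
\[
\tilde f_1(s)=a(s)e^{-iNs},\qquad\tilde f_2(s)=a(s-2\theta)e^{-iNs}.
\]
Then, as $N\to+\infty$ along the multiples of $2\pi/\theta$,
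\[
\log N\cdot\cS_\nu(f_2',f_1')\longrightarrow(-1)^{\nu-1}\,\frac{\pi\nu}8\int_\RR\frac{a(y-\theta)^2}{\cosh^2(y/2)}\,dy.
\]
\end{lemma}

If $J_1,J_2\subset I$ are disjoint, then $\cA_\beta(\sO_{J_1})$ and $\cA_\beta(\sO_{J_2})$ commute by Proposition \ref{prop:red}. This is Huygens' principle. The modular group destroys this property instantaneously.

\begin{theorem}\label{thm:nonlocal}
Let $0<\beta<\infty$, and let $J_1,J_2\subset I$ be disjoint open intervals such that $s(J_2)$ meets $s(J_1)+4\pi R/\beta$. In every partial wave with $\nu(Y)\geq1$ there are Weyl operators $W_i\in\cA_\beta(\sO_{J_i})$, $i=1,2$, such that
\[
[\alpha_t(W_1),W_2]\neq0\qquad\text{for all sufficiently small }t\neq0.
\]
In particular, there is no continuous flow $\chi_t$ on $\sO$ such that $\alpha_t(\cA_\beta(\sO'))=\cA_\beta(\chi_t\sO')$ for all double cones $\sO'\subset\sO$.
\end{theorem}

\begin{proof}
In Lemma \ref{lem:echo} choose $a\neq0$ supported in $s(J_1)\cap(s(J_2)-2\theta)$. The moments $\int u^jf_i\,du$ decay faster than any power of $N$. We remove the first $\nu$ of them by subtracting linear combinations of fixed functions in $C_0^\infty(J_i)$. Since $\cS_\nu(f_i',f_i')=O(N^2)$ by Equation \eqref{eq:min}, the Cauchy--Schwarz inequality shows that the limit in the lemma is unaffected. Taking $N$ large and passing to real and imaginary parts, we obtain real $f_i\in\cD_\nu(J_i)$ with $\cS_\nu(f_2',f_1')\neq0$.

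By Theorem \ref{thm:wave}, the function
\[
t\longmapsto\sigma(f_2,e^{-itK_\nu}f_1)=-2i\langle f_2,C_\nu e^{-itK_\nu}f_1\rangle
\]
is continuously differentiable. At $t=0$ it vanishes and its derivative is $-2\cS_\nu(f_2',f_1')\neq0$. By Proposition \ref{prop:red} and Equation \eqref{eq:K}, the operators $W_i=W(f_iY)$ have the stated property.

For the last claim, choose $J_1,J_2$ as above such that $\overline{J_1}$ is contained in an open interval $J\subset I$ disjoint from $J_2$. For small $t$, a continuous flow maps $\sO_{J_1}$ into $\sO_J$. Then $\alpha_t(W_1)\in\cA_\beta(\sO_J)$ would commute with $W_2$.
\end{proof}

\subsection{Thermal entanglement entropy}

We now apply Lemma \ref{lem:entropy} with $\omega=\omega_\infty$ and $\omega'=\omega_\beta$. In each partial wave the difference of the two covariances is
\begin{equation}\label{eq:delta}
\delta(f,f)=\int_\RR n_\beta(E)\,|\hat f(E)|^2\,\frac{dE}{2\pi},\qquad n_\beta(E):=\frac{|E|}{e^{\beta|E|}-1}.
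\end{equation}
Note that $\int n_\beta\,dE/2\pi=\pi/(6\beta^2)$. We agree that an empty determinant equals $1$.

\begin{theorem}\label{thm:ee}
For all $R$ and $\beta$, the vacuum-subtracted entanglement entropy of the ball of radius $R$ in the state $\omega_\beta$ is finite and equals $\Delta S=\sum_{\nu}N_\nu\,\Delta S_\nu$, where
\begin{equation}\label{eq:ee}
\Delta S_\nu=\frac16\log\frac{\sinh\theta}\theta+\frac14\int_{-1}^1\log\frac{\det G_\nu^\beta(\tau)}{\det G_\nu^\infty(\tau)}\,d\tau\;\geq0,\qquad\theta=\frac{2\pi R}\beta.
\end{equation}
In $d=4$, the relative entropy on the double cone is
\begin{equation}\label{eq:relvac}
S(\omega_\beta\|\omega_\infty)=\begin{cases}
\dfrac{\theta^2}{36}+\dfrac{\theta^4}{900}-\displaystyle\sum_{\nu\geq0}(2\nu+1)\Delta S_\nu&\text{for the scalar field},\\[3mm]
\dfrac{\theta^4}{450}-2\displaystyle\sum_{\nu\geq1}(2\nu+1)\Delta S_\nu&\text{for the Maxwell field}.
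\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $e_E(u)=e^{-iEu}$, and let $T_{\tau,\nu}$ represent $\delta$ on $\cK_\nu$ with respect to the vacuum form $q_\tau$. Denote by $\cS_\nu^\infty$ the form \eqref{eq:Snu} at $\beta=\infty$. By Equations \eqref{eq:delta} and \eqref{eq:min},
\[
\Delta E_\nu:=\frac14\int_{-1}^1\tr T_{\tau,\nu}\,d\tau=\int_\RR n_\beta(E)\,\cS^\infty_\nu(e_E,e_E)\,\frac{dE}{2\pi}.
\]
Equation \eqref{eq:min} and the bound $b\leq R/2$ show that $\cS^\infty_\nu(e_E,e_E)$ is at most $\pi R/2$ times the squared distance in $L^2(I)$ of $e_E$ from the polynomials of degree less than $\nu$. By Jackson's theorem, this distance is $O\big((1+|E|)^n(1+\nu)^{-n}\big)$ for every $n$. Hence $\Delta E=\sum N_\nu\Delta E_\nu<\infty$, and $\delta$ has finite trace on $\cK$. Lemma \ref{lem:entropy} thus applies and gives $\Delta S=\sum N_\nu\Delta S_\nu$, with
\[
0\leq\Delta S_\nu=\frac14\int_{-1}^1\log\det(1+T_{\tau,\nu})\,d\tau\leq\Delta E_\nu.
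\]

We first compute $\Delta S_0$. By Equation \eqref{eq:delta}, $T_{\tau,0}$ is continuously differentiable in $\beta$ in trace norm, and it tends to zero as $\beta\to\infty$. The operator $1+T_{\tau,0}$ represents the form $q_\tau$ of the thermal state. Therefore
\[
\partial_\beta\log\det(1+T_{\tau,0})=\int_\RR\partial_\beta n_\beta(E)\,(e_E,e_E)_\tau\,\frac{dE}{2\pi},
\]
where the scalar product is taken at inverse temperature $\beta$. The integrand has a fixed sign, so we may exchange the integrations over $E$, $\tau$ and $\beta$. Equations \eqref{eq:local} and \eqref{eq:b} give
\[
\partial_\beta\Delta S_0=-\frac{\pi^2}{3\beta^3}\int_Ib\,du=-\frac{\pi R}{3\beta^2}\Big(\coth\theta-\frac1\theta\Big).
\]
Integrating from $\beta=\infty$, we obtain $\Delta S_0=\frac16\log(\sinh\theta/\theta)$, the value known from two dimensions \cite{CC04}.

For $\nu\geq1$, work in $\cK_0$ with the vacuum scalar product $q_\tau$. Let $A=1+T_{\tau,0}$, and let $B:\CC^\nu\to\cK_0$ map the standard basis to the vectors representing the functionals $1,u,\dots,u^{\nu-1}$. Then
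\[
\cK_\nu=\ker B^*,\qquad B^*B=G_\nu^\infty(\tau),\qquad B^*A^{-1}B=G_\nu^\beta(\tau),
\]
and $1+T_{\tau,\nu}$ is the compression of $A$ to $\cK_\nu$. The Schur complement formula for determinants yields
\[
\det(1+T_{\tau,\nu})=\det A\cdot\frac{\det(B^*A^{-1}B)}{\det(B^*B)}.
\]
This proves Equation \eqref{eq:ee}.

It remains to evaluate $\Delta E$ in $d=4$. By \cite{LM23}, the relative entropy on $\sO$ between the vacuum coherent state of a real scalar wave $\Phi$ and the vacuum is
\[
\pi\int_{|\bx|<R}\frac{R^2-|\bx|^2}{2R}\big((\partial_t\Phi)^2+|\nabla\Phi|^2\big)d\bx+\frac\pi R\int_{|\bx|<R}\Phi^2\,d\bx,
\]
evaluated at $t=0$. Its values on the real and imaginary parts of $e^{i(|\bp|t-\bp\cdot\bx)}$ add up to $\frac{8\pi^2}{15}R^4|\bp|^2+\frac{4\pi^2}3R^2$. By Equation \eqref{eq:wbulk}, $\delta$ is the integral of the squares of these two real functionals against $d\bp/[(2\pi)^3|\bp|(e^{\beta|\bp|}-1)]$. Hence Lemma \ref{lem:entropy} gives
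\[
\Delta E=\frac{8\pi^2R^4}{15}\cdot\frac{\pi^2}{30\beta^4}+\frac{4\pi^2R^2}3\cdot\frac1{12\beta^2}=\frac{\theta^4}{900}+\frac{\theta^2}{36}.
\]
The sector $\nu=0$ contributes $\Delta E_0=\pi\cdot\frac{2R^2}3\cdot\frac{\pi}{6\beta^2}=\theta^2/36$. For the Maxwell field this sector is absent and all others are doubled. Equation \eqref{eq:relvac} follows.
\end{proof}

\begin{remark}
Letting $\beta\to\infty$ in Corollary \ref{cor:dipole}, we find $G_1^\infty(\tau)=4\pi R^2(\eta^2+\frac14)$. Thus
\[
\Delta S_1=\frac16\log\frac{\sinh\theta}\theta+\frac\pi4\int_\RR\log\frac{\gamma(\eta)}{\theta^2(\eta^2+\frac14)}\,\frac{d\eta}{\cosh^2\pi\eta}.
\]
For small $\theta$ the two terms expand as $\frac{\theta^2}{36}-\frac{\theta^4}{1080}$ and $-\frac{\theta^2}{36}+\frac{7\theta^4}{5400}$, up to $O(\theta^6)$. Hence $3\Delta S_1=\theta^4/900+O(\theta^6)$. This agrees with the first law of entanglement \cite{BCHM13}, which predicts $\Delta S=\Delta E$ at leading order, and it provides an independent check of the constants in Equation \eqref{eq:relvac}.
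\end{remark}

\section{Outlook}

We have diagonalized the thermal modular Hamiltonian of a double cone for free massless fields, shown that its flow is not geometric, and computed the associated entropies. By conformal invariance, the four-dimensional results also apply to the conformally coupled scalar field and to the Maxwell field on $(\RR^4,\chi^2g_0)$, with $g_0$ the Minkowski metric and $\chi>0$, in the states induced by $\omega_\beta$. This includes comoving double cones in spatially flat cosmological spacetimes filled with black-body radiation.

Our method relies on the finite codimension of $\cK_\nu$ in $\cK_0$, and we have not treated three cases in which this reduction is unavailable. In odd spacetime dimensions the derivative in Equation \eqref{eq:Ups} has fractional order. For massive fields there is no description on $\scri$. For a double cone moving with respect to the heat bath, the temperature on $\scri$ depends on the direction and the partial waves are coupled. It would also be interesting to analyse the determinants in Equation \eqref{eq:ee} when $\nu$ and $\theta$ are both large. This regime should determine the corrections to the Stefan--Boltzmann law for the entropy of a large ball.

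\appendix

\section{Entropy of quasi-free states}\label{app:entropy}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
Suppose first that $\dim X=2n$. By Williamson's theorem there is a symplectic basis $(x_j,y_j)$ in which $\mu$ is diagonal, with $\mu(x_j,x_j)=\mu(y_j,y_j)=a_j>\frac12$. Write $W(f)=e^{i\phi(f)}$. The density matrix $\rho$ of $\omega$ satisfies
\[
-\log\rho=\sum_j\frac{\epsilon_j}2\big(\phi(x_j)^2+\phi(y_j)^2\big)+\text{const},\qquad\epsilon_j=\log\frac{a_j+\frac12}{a_j-\frac12}.
\]
Since $\det q_\tau=\prod_j(a_j^2-\tau^2/4)$, its entropy is
\[
\sum_j\Big[(a_j+\tfrac12)\log(a_j+\tfrac12)-(a_j-\tfrac12)\log(a_j-\tfrac12)\Big]=n+\frac14\int_{-1}^1\log\det q_\tau\,d\tau.
\]
The determinant is the same in all symplectic bases, and the entropy does not depend on the mean. Hence the same formula holds for the density matrix $\rho'$ of $\omega'$, with $q_\tau+\delta$ in place of $q_\tau$. This gives Equation \eqref{eq:DS}.

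The part of the $j$-th block of $q_\tau^{-1}$ which is even in $\tau$ is the scalar $a_j/(a_j^2-\tau^2/4)$, whose integral over $(-1,1)$ is $2\epsilon_j$. Therefore
\begin{align*}
\frac14\int_{-1}^1\big(\|\lambda\|_\tau^2+\tr T_\tau\big)d\tau&=\sum_j\frac{\epsilon_j}2\big(\lambda(x_j)^2+\lambda(y_j)^2+\delta(x_j,x_j)+\delta(y_j,y_j)\big)\\
&=\tr\big[(\rho'-\rho)(-\log\rho)\big].
\end{align*}
Subtracting $S(\rho')-S(\rho)$, we obtain Equation \eqref{eq:rel}.

In general, we apply this to the subspaces $X_n$. Restricting to $X_n$ replaces $T_\tau$ by its compression, and the vector representing $\lambda$ by its projection, both with respect to $q_\tau$. By the min-max principle, the eigenvalues of the compressions increase to those of $T_\tau$. The functions $\log(1+x)$ and $x-\log(1+x)$ are non-negative and increasing for $x\geq0$. By monotone convergence, the right hand sides of Equations \eqref{eq:rel} and \eqref{eq:DS} are thus the limits of their finite dimensional counterparts.

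Finally, in the direct sum of the GNS representations of $\omega$ and $\omega'$, the algebras of the $X_n$ increase and generate the algebra of $X$. By the martingale property \cite[Cor.~5.12]{OP93}, the relative entropies of the restrictions converge to $S(\omega'\|\omega)$. When this is finite, $\omega'$ is normal in the GNS representation of $\omega$, and the relative entropy can be computed there.
\end{proof}

\section{High-frequency asymptotics}\label{app:echo}

\begin{proof}[Proof of Lemma \ref{lem:echo}]
After rescaling $u$ we may assume that $\beta=2\pi$. We write $L(k):=\log(2+|k|)$.

\smallskip\noindent{\em Step 1: the functions $p_j$.} We claim that, as $k\to+\infty$,
\begin{equation}\label{eq:pas}
e^{\pi k}p_j(k)=2\pi i\,(\log k)^j\Big[(-1)^je^{-ik\theta}-e^{ik\theta}+O(1/\log k)\Big].
\end{equation}
Indeed, $p_j(k)=\int u(s)^ju'(s)e^{iks}ds$. By Equation \eqref{eq:s}, the only singularities of $u(s)$ in the strip $0\leq\operatorname{Im}s\leq2\pi$ are the logarithmic branch points $s_\pm=\pm\theta+i\pi$. We cut the strip vertically upwards from these points and shift the contour to $\operatorname{Im}s=2\pi$. The horizontal part contributes $O(e^{-2\pi k})$, and there remain two positively oriented Hankel loops around the cuts.

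On the loops put $s=s_\pm+\zeta/k$, with $\zeta$ at distance one from the ray $i[0,\infty)$. Then
\[
u=\pm\log k+O(L(\zeta)),\qquad u'\,ds=\mp\big(1+O(|\zeta|/k)\big)\frac{d\zeta}\zeta,\qquad e^{iks}=e^{-\pi k\pm ik\theta}e^{i\zeta}.
\]
The factor $e^{i\zeta}$ decays exponentially along the loops, and the Hankel integral of $e^{i\zeta}/\zeta$ is $2\pi i$. This proves Equation \eqref{eq:pas}. As $p_j(-k)=\overline{p_j(k)}$, we also have $|\sinh(\pi k)\,p_j(k)|\leq\text{const}\cdot L(k)^j$ on $\RR$.

\smallskip\noindent{\em Step 2: the Gram matrix.} Let $\eta\to+\infty$ in Equation \eqref{eq:G}, using Equation \eqref{eq:eta}. The region $k\leq2$ gives a bounded contribution. For $k\geq2$ we use Equation \eqref{eq:pas} and
\[
\frac{\sinh\pi k\,\cosh\pi\eta}{\cosh\pi(k-\eta)}=\frac{e^{2\pi k}}2\,\frac{(1-e^{-2\pi k})(1+e^{-2\pi\eta})}{1+e^{2\pi(k-\eta)}}.
\]
The last denominator cuts off the integral at $k=\eta$, up to an error $O(L(\eta)^{i+j})$. The terms containing $e^{\pm2ik\theta}$ then have bounded integrals. Thus
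\begin{align*}
G^\beta_\nu(\tau)_{ij}&=2\pi\big(1+(-1)^{i+j}\big)\int_2^\eta(\log k)^{i+j}\,\frac{dk}k+o\big(L(\eta)^{i+j+1}\big)\\
&=2\pi L(\eta)^{i+j+1}\big(H_{ij}+o(1)\big),
\end{align*}
where $H_{ij}=\int_{-1}^1x^{i+j}dx$ is a positive definite matrix. Consequently
\begin{equation}\label{eq:Ginv}
2\pi L(\eta)^{i+j+1}\big(G^\beta_\nu(\tau)^{-1}\big)_{ij}\longrightarrow(H^{-1})_{ij}.
\end{equation}
By continuity, and since $G^\beta_\nu(-\tau)=\overline{G^\beta_\nu(\tau)}$, the left hand side is bounded for $\eta\in\RR$.

\smallskip\noindent{\em Step 3: the pairings.} Write $a_1=a$ and $a_2=a(\cdot-2\theta)$, so that $\cF f_n(k)=\hat a_n(k-N)$ for $n=1,2$. Put $\eta=N+\xi$ and recall that $e^{iN\theta}=1$. Equations \eqref{eq:pair}, \eqref{eq:pas} and \eqref{eq:sech} give, for fixed $\xi$,
\begin{equation}\label{eq:pairlim}
\frac{(u^j,f_n')_\tau}{L(\eta)^j\cosh\pi\eta}\longrightarrow\hat A_{n,j}(\xi),\qquad
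A_{n,j}(y):=\frac{a_n(y+\theta)-(-1)^ja_n(y-\theta)}{\cosh(y/2)}.
\end{equation}
The bound at the end of Step 1, the inequality $L(k)\leq\text{const}\cdot L(\eta)L(k-\eta)$ and the rapid decay of $\hat a_n$ justify the passage to the limit. They also show that the left hand side is $O((1+|\xi|)^{-2})$, uniformly in $N$.

\smallskip\noindent{\em Step 4: conclusion.} The local term of $\cS_\nu(f_2',f_1')$ vanishes, because the supports are disjoint. We multiply the remaining term of Equation \eqref{eq:Snu} by $\log N$ and integrate in $\xi$. Since $\log N/L(N+\xi)$ tends to $1$ and is bounded by a multiple of $L(\xi)$, dominated convergence applies. Equations \eqref{eq:eta}, \eqref{eq:Ginv} and \eqref{eq:pairlim} yield
\[
\log N\cdot\cS_\nu(f_2',f_1')\longrightarrow-\frac18\sum_{i,j<\nu}(H^{-1})_{ij}\int\overline{\hat A_{2,i}}\,\hat A_{1,j}\,d\xi=-\frac\pi4\sum_{i,j<\nu}(H^{-1})_{ij}\int A_{2,i}A_{1,j}\,dy.
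\]
By the assumption on the support of $a$,
\[
\int A_{2,i}A_{1,j}\,dy=-(-1)^j\int\frac{a(y-\theta)^2}{\cosh^2(y/2)}\,dy.
\]
Finally, $\sum_{i,j}(H^{-1})_{ij}x^iy^j$ is the reproducing kernel of the polynomials of degree less than $\nu$ in $L^2(-1,1)$. Hence
\[
\sum_{i,j<\nu}(H^{-1})_{ij}(-1)^j=\sum_{n<\nu}\frac{2n+1}2P_n(1)P_n(-1)=(-1)^{\nu-1}\,\frac\nu2,
\]
which completes the proof.
\end{proof}

\end{document}
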